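\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsfonts}
\usepackage{enumerate}

\newcommand{\p}{\partial}
\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ti}[1]{\widetilde{#1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vp}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\PSH}{\mathrm{PSH}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\rmax}{\widetilde{\max}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[$C^{1,1}$ regularity of singular geodesics]{A short proof of $C^{1,1}$ regularity for geodesics of singular K\"ahler metrics}
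\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chu and McCleerey that geodesics on compact K\"ahler varieties, and in nef and big classes, are $C^{1,1}$ away from the singular locus. We also reprove the underlying estimate for envelopes on manifolds with pseudoconcave boundary. The main tool is one inequality, obtained by moving the Monge-Amp\`ere equation along a local holomorphic vector field. The original proof of the envelope estimate uses an unstated third order bound on the boundary data. We state this bound and show by an example that it cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X^n,\omega)$ be a compact K\"ahler manifold and $A\subset\C$ a closed annulus. By work of Semmes \cite{Se} and Donaldson \cite{Don}, a geodesic for Mabuchi's metric \cite{Mab} on the space of K\"ahler potentials is a solution of
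\[
\begin{cases}
(\omega+\ddbar V)^{n+1}=0 & \text{on } X\times A,\\
V=\vp & \text{on } X\times\p A,
\end{cases}
\]
where $\vp$ is given by the two endpoints. Chen \cite{Chen} produced solutions with bounded Laplacian (see also \cite{Bl2}), and Chu-Tosatti-Weinkove \cite{CTW1} bounded the full real Hessian. No more can be expected in general \cite{LV,DL}.

If $X$ is singular, or the class is only nef and big, then $\omega$ has to be replaced by a form $\alpha$ which is not positive, and $\vp$ may be unbounded. The natural solution on a manifold with boundary $M$ is then the envelope
\begin{equation}\label{envelope}
V:=\sup\{v\in\PSH(M,\alpha)\ |\ v^*|_{\p M}\leq\vp|_{\p M}\}.
\end{equation}
Phong-Sturm \cite{PS} and Chu-Tosatti-Weinkove \cite{CTW} treated degeneracies which stay away from $\p M$. For geodesics the degeneracy meets the boundary. This case was settled by Chu-McCleerey \cite{CM}, who deduced the following two results from a general estimate for \eqref{envelope}.

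\begin{theorem}\label{variety}
On a compact K\"ahler variety $X_0$, the geodesic joining any two cohomologous K\"ahler metrics belongs to $C^{1,1}_\loc(X_{0,\mathrm{reg}}\times A)$.
\end{theorem}

\begin{theorem}\label{currents}
Let $[\alpha]$ be a nef and big class on a compact K\"ahler manifold $X$, and let $\vp_0,\vp_1$ be strictly $\alpha$-psh functions with analytic singularities, of the same singularity type. Then the geodesic joining them belongs to $C^{1,1}_\loc((X\setminus\Sing(\vp_0))\times A)$.
\end{theorem}

The proof in \cite{CM} approximates $V$ by Berman's two-parameter family of equations \cite{Ber}, which needs obstacle functions and weighted third order estimates for them. It continues with a gradient estimate, a boundary estimate based on two nested barriers, and a Laplacian estimate. It ends with the real Hessian estimate of \cite{CTW}, whose proof perturbs the largest eigenvalue and balances several third order terms.

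We give a much shorter proof of the general estimate, Theorem \ref{main}. We approximate by equations with constant right-hand side, and differentiate them only along maps $z\mapsto z+t\xi(z)$ with $\xi$ holomorphic (Lemma \ref{diff}). The error terms then involve the first derivatives of $\xi$, which we are free to choose. At an interior maximum we multiply the maximizing vector by a holomorphic function that cancels the gradient of the weight. No third order terms appear, no Laplacian estimate is needed, and the gradient and the real Hessian are bounded by the same argument (Proposition \ref{interior}). At the boundary we take $\xi$ tangent to $\p M$ up to an error $O(|z|^2)$, and one linear barrier suffices.

Several ingredients have earlier sources. Second derivatives were bounded by means of holomorphic maps in Bedford-Taylor \cite{BT}, and recently by Gao-Ma-Yu-Zhang \cite{GMYZ}, who use linear maps of $\C^n$. Treating the direction of differentiation as an additional variable is an idea of Krylov \cite{Kr}. Almost tangential affine fields go back to Caffarelli-Nirenberg-Spruck \cite{CNS}, and are used for the complex equation by Dinew-Sroka \cite{DS}, following Krylov. The singular weight is Tsuji's trick \cite{Ts}, as used in \cite{PS,CTW,CM}, and making it concave for the gradient estimate is due to B\l ocki \cite{Bl1}. The use of the subsolution as a barrier, and the normal-normal estimate, follow \cite{CKNS,Guan,Chen,Bou,CM}. We have not found the proof of the Hessian bound in Proposition \ref{interior} in the literature.

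\begin{remark}\label{hyp}
Theorems \ref{variety} and \ref{currents} are proved exactly as stated in \cite{CM}. Theorem \ref{main} is \cite[Theorem 3.1]{CM} with one hypothesis made explicit: condition (c), on the third derivatives of the boundary values, is not printed there. The proof in \cite{CM} does use it, since \cite[Lemma A.2]{CM} invokes weighted $C^3$ and $C^4$ bounds for these boundary values. Without (c) the conclusion, which includes the points of $\p M$, is false (Appendix \ref{example}). We make no claim about interior $C^{1,1}$ regularity when (c) fails, a case which the argument of \cite{CM} does not cover either.
\end{remark}

Section \ref{background} fixes terminology and states the results we quote. Theorem \ref{main} is proved in Section \ref{estimates}, and Theorems \ref{variety} and \ref{currents} are deduced in Section \ref{geodesics}. The appendix contains the example.

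\section{Notation and Background Results}\label{background}

Throughout, $(M^n,\omega)$ is a compact connected K\"ahler manifold with non-empty smooth boundary $\p M\subset M$ and interior $M^\circ$. Smooth means smooth up to the boundary, and near a point of $\p M$ holomorphic coordinates identify $M$ with one side of a hypersurface in $\C^n$. We write $g$, $\nabla$, $\Delta$ for the Riemannian metric, connection and Laplacian of $\omega$. Let $\rho$ be the distance to $\p M$, which is smooth near $\p M$, and let $\nu=\nabla\rho$ be the inner normal. The boundary is \emph{weakly pseudoconcave} if $\ddbar\rho\geq0$ on the complex tangent space $T^h:=T\p M\cap JT\p M$.

For a smooth closed real $(1,1)$-form $\alpha$, $\PSH(M,\alpha)$ is the set of $\alpha$-psh functions on $M^\circ$. For such a function $v$, we let $v^*$ be its upper semicontinuous extension to $M$, and $\Sing(v)=\{v=-\infty\}$. A function $\psi$ is \emph{exponentially smooth} if for each $k$ there is $C_k>0$ with $e^{C_k\psi}\in C^k(M)$. In that case $\Sing(\psi)$ is closed, and on its complement $\psi$ is smooth and satisfies
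\begin{equation}\label{psi}
|\nabla^k\psi|\leq C_k'e^{-B_k\psi},\qquad k\geq1.
\end{equation}
Functions with analytic singularities, locally of the form $c\log\sum|f_j|^2+h$ with $f_j$ holomorphic and $h$ smooth, are exponentially smooth.

The form $\alpha$ is \emph{nef} if for each $\e>0$ some smooth $v$ has $\alpha+\e\omega+\ddbar v>0$. It is \emph{$\psi$-big} if $\psi\leq0$ is exponentially smooth and strictly $\alpha$-psh, meaning that $\alpha+\ddbar\psi$ dominates a positive multiple of $\omega$. The same terms are used on manifolds without boundary.

Let $A=\{e^{-1}\leq|\tau|\leq1\}$ and $t=-\log|\tau|$. If $X$ has no boundary and $\vp_0,\vp_1\in\PSH(X,\alpha)$, the \emph{geodesic} joining them is the envelope \eqref{envelope} on $X\times A$ with boundary values $\vp_i$ on $\{t=i\}$. We omit pullbacks to $X\times A$ from the notation.

A \emph{compact K\"ahler variety} $X_0$ is a reduced irreducible compact complex space with a K\"ahler metric, that is, a form given in local embeddings into $\C^N$ by restricting a smooth K\"ahler form. Fix a resolution $\mu:X\to X_0$ which is a composition of blow-ups with centers over the singular locus \cite{Hir}. Metrics $\omega_0,\omega_1$ on $X_0$ are \emph{cohomologous} if $\mu^*\omega_1=\mu^*\omega_0+\ddbar\vp_1$ with $\vp_1\in C^\infty(X)$. Their geodesic is the one joining $\vp_0=0$ to $\vp_1$ for $\alpha=\mu^*\omega_0$.

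We need the classical solvability of the non-degenerate Dirichlet problem, due to Guan \cite{Guan} in $\C^n$; for manifolds see \cite[Theorem 1.1]{GL} or \cite{Bou}. When $n=1$ it is the solvability of Poisson's equation. We use only existence, and none of the accompanying estimates.

\begin{theorem}\label{exist}
Let $\theta$ be a smooth closed real $(1,1)$-form and $\sigma>0$ a constant. Suppose $\chi\in C^\infty(M)$ satisfies $\theta+\ddbar\chi>0$ and $(\theta+\ddbar\chi)^n\geq\sigma\omega^n$. Then there is $u\in C^\infty(M)$ with $\theta+\ddbar u>0$, $(\theta+\ddbar u)^n=\sigma\omega^n$, and $u=\chi$ on $\p M$.
\end{theorem}

Finally, $\rmax:\R^2\to\R$ denotes the regularized maximum \cite[Lemma I.5.18]{Dem}, a mollification of $\max$ at scale $1$. It is smooth, convex and non-decreasing in each variable, and its derivatives of each positive order are bounded. It satisfies $\rmax(x,y)\geq\max(x,y)$, with equality if $|x-y|\geq2$, and its two partial derivatives add up to $1$. Hence $\ddbar\,\rmax(f_1,f_2)$ dominates, at each point, a convex combination of $\ddbar f_1$ and $\ddbar f_2$.

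\section{$C^{1,1}$-Estimates for the Envelope}\label{estimates}

The main result is the following.

\begin{theorem}\label{main}
Let $(M^n,\omega)$ be a compact K\"ahler manifold with weakly pseudoconcave boundary, let $\alpha$ be nef and $\psi$-big, and let $\vp\in\PSH(M,\alpha)$ satisfy $\vp\geq\psi$. Suppose that along a sequence $\e\to0$ there are functions $\vp_\e\in C^\infty(M)$, decreasing to $\vp$ on $M$, such that for fixed $B_0,C_0,c>0$:
\begin{enumerate}[(a)]
\item $|\nabla\vp_\e|+|\nabla^2\vp_\e|\leq C_0e^{-B_0\psi}$;
\item $\alpha+\e\omega+\ddbar\vp_\e\geq ce^{B_0\psi}\omega$;
\item the third derivatives of $\vp_\e|_{\p M}$ along $\p M$ are bounded by $C_0e^{-B_0\psi}$.
\end{enumerate}
Then the envelope \eqref{envelope} is in $C^{1,1}_\loc(M\setminus\Sing(\psi))$, up to the boundary. Moreover $|\nabla V|+|\nabla^2V|\leq Ce^{-B\psi}$ almost everywhere, for some $B,C>0$.
\end{theorem}

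The proof occupies the rest of this section. We first approximate $V$ by smooth solutions and differentiate their equation. We then reduce the gradient and Hessian bounds to the boundary, and finally prove them there.

The letters $B,C$ denote positive constants, independent of $\e$ and of the point considered, which may change from line to line. A quantity is \emph{moderate} if its absolute value is at most $Ce^{-B\psi}$. All coordinates come from a fixed finite atlas by translations and bounded linear and quadratic changes, so the coefficients of $g$ and $\alpha$ have uniformly bounded derivatives.

\medskip

Passing to a subsequence, we assume that each $\e$ is less than half of the preceding one, and that all are smaller than a uniform constant $\e_0\leq1$ fixed below. Put $\theta=\alpha+2\e\omega$. By (b) we have $\theta+\ddbar\vp_\e\geq\e\omega$, so Theorem \ref{exist} gives a smooth $u=u_\e$ with
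\begin{equation}\label{ma}
\omega_u:=\theta+\ddbar u>0,\qquad \omega_u^n=\e^n\omega^n,\qquad u|_{\p M}=\vp_\e|_{\p M}.
\end{equation}
In particular $\Delta u\geq-C$. Let $T=\tr_{\omega_u}\omega$, so that $T\geq n/\e$ by the arithmetic-geometric mean inequality. We use the normalized linearized operator
\[
Lf:=T^{-1}\tr_{\omega_u}\ddbar f=a^{i\ov j}f_{i\ov j}.
\]
The matrix $a$ is positive and has trace $1$ with respect to $\omega$, so $|Lf|\leq C|\nabla^2f|$. For a $(1,0)$-form $\beta$ we set $|\beta|_a^2=a^{i\ov j}\beta_i\ov{\beta_j}$.

At a point where a smooth function $\chi$ satisfies $\alpha+\e\omega+\ddbar\chi\geq\gamma\omega$, we have
\[
L(u-\chi)\leq n/T-\e-\gamma\leq-\gamma.
\]
We apply this twice. Choose $\kappa,\delta>0$ with $\alpha+(1+\kappa)\ddbar\psi\geq\delta\omega$, and set
\[
v:=u-\vp_\e,\qquad w:=u-(1+\kappa)\psi+1.
\]
Then
\begin{equation}\label{barriers}
Lv\leq-ce^{B_0\psi}\ \text{ on }M,\qquad Lw\leq-\delta\ \text{ on }M\setminus\Sing(\psi).
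\end{equation}
Since $v$ vanishes on $\p M$, it follows that $v\geq0$.

Next we check that $u_\e$ decreases to $V$. Suppose $\chi\in\PSH(M,\alpha+\e'\omega)$ with $0\leq\e'<\e$, and $\chi^*\leq\vp_\e$ on $\p M$. We claim that $\chi\leq u$. Otherwise $\chi-u$ has an interior maximum. At that point $\alpha+\e'\omega+\ddbar u\geq0$, so $\omega_u>\e\omega$, which contradicts \eqref{ma}. The claim applies to every competitor in \eqref{envelope}, and also to the next member of the sequence $(u_\e)$. So the $u_\e$ decrease to a limit which is at least $V$ and at least $\psi$. This limit is $\alpha$-psh and lies below every $u_\e$, so it is itself a competitor, and therefore equals $V$.

We now know that $\psi\leq\vp_\e\leq u\leq C$, and so
\begin{equation}\label{w}
1-\kappa\psi\leq w\leq C-(1+\kappa)\psi.
\end{equation}
Thus a quantity is moderate exactly when it is bounded by some $Ce^{Bw}$. It remains to show that $\nabla u$ and $\nabla^2u$ are moderate.

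In a coordinate chart, we regard a holomorphic map $\xi$ into $\C^n$ as a real vector field. We write $\p\xi$ for its Jacobian matrix, $|\p\xi|_a^2=\sum_k|\p\xi^k|_a^2$, and $D^2u$ for the real Hessian of $u$ in the coordinates.

\begin{lemma}\label{diff}
If $\xi$ is holomorphic, then at every interior point where $|\xi|\leq2$,
\[
|L(\xi u)|\leq C(1+|\p\xi|_a+\e|\p\xi|),\qquad
L\big(D^2u(\xi,\xi)\big)\geq-C(1+|\p\xi|^2).
\]
\end{lemma}

\begin{proof}
For small real $t$, the map $F_t(z)=z+t\xi(z)$ is biholomorphic near the given point. Since $\tr P-n\geq\log\det P$ for positive Hermitian matrices $P$, \eqref{ma} gives
\[
\tr_{\omega_u}(F_t^*\omega_u-\omega_u)\geq\log\frac{F_t^*\omega_u^n}{\omega_u^n}=\log\frac{F_t^*\omega^n}{\omega^n}.
\]
As $F_t^*\omega_u=F_t^*\theta+\ddbar(u\circ F_t)$, dividing by $T$ yields
\[
L(u\circ F_t-u)+a^{i\ov j}(F_t^*\theta-\theta)_{i\ov j}-\frac1T\log\frac{F_t^*\omega^n}{\omega^n}\geq0.
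\]
The left side vanishes at $t=0$. Hence its first $t$-derivative there is zero, and its second is non-negative. The first term contributes $L(\xi u)$ and $L(D^2u(\xi,\xi))$ respectively. For the other two terms we have
\begin{align*}
(F_t^*\theta)_{i\ov j}&=(\theta_{k\ov l}\circ F_t)\,(\delta_i^k+t\p_i\xi^k)\,\ov{(\delta_j^l+t\p_j\xi^l)},\\
\frac{F_t^*\omega^n}{\omega^n}&=\frac{\det(g_{k\ov l})\circ F_t}{\det(g_{k\ov l})}\,|\det(I+t\p\xi)|^2.
\end{align*}
The first derivative of the second term is at most $C(1+|\p\xi|_a)$ in absolute value, by the Cauchy-Schwarz inequality for $a$. That of the third is at most $C\e(1+|\p\xi|)$, since $1/T\leq\e$. The second derivatives of both are bounded by $C(1+|\p\xi|^2)$.
\end{proof}

We now reduce both estimates to the boundary.

\begin{proposition}\label{interior}
Let $k\in\{1,2\}$. Suppose that $\nabla^ku$ is moderate on $\p M$, and, if $k=2$, that $\nabla u$ is moderate on $M$. Then $\nabla^ku$ is moderate on $M$.
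\end{proposition}

\begin{proof}
Write $P(\xi)=\xi u$ if $k=1$, and $P(\xi)=\nabla^2u(\xi,\xi)$ if $k=2$. Let $N\geq1$ be a constant to be chosen; in this proof $B$ and $C$ do not depend on $N$. For $s\geq1$ the function $H(s)=\log(e^{Ns}-1)$ satisfies
\[
N\leq H'\leq2N,\qquad H''\leq-N^2e^{-H}.
\]
Let $Q$ be the supremum of $e^{-H(w)}P(\xi)$ over all unit tangent vectors $\xi$ of $M\setminus\Sing(\psi)$. It suffices to bound $Q$ uniformly for one fixed $N$. Indeed, by \eqref{w} this gives a moderate upper bound for $P$ on unit vectors, and for $k=2$ the lower bound then follows from $\Delta u\geq-C$.

We may assume $Q\geq1$. Since $w\to\infty$ at $\Sing(\psi)$, the supremum is attained at a unit vector $\xi_0$ over a point $x_0\notin\Sing(\psi)$. Put $\lambda=P(\xi_0)=Qe^{H(w(x_0))}\geq1$. We will show that for all large $N$,
\begin{equation}\label{goal}
\lambda\leq CN^2e^{Bw(x_0)}.
\end{equation}
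Taking also $N\geq B$ then gives $Q\leq2CN^2$, as required.

If $x_0\in\p M$, then \eqref{goal} is the hypothesis. Otherwise choose holomorphic normal coordinates centered at $x_0$. Let $\ell$ be the complex linear function for which $k\operatorname{Re}\ell$ is the differential of $H(w)$ at $x_0$, and extend $\xi_0$ to the holomorphic field
\[
\xi(z)=e^{-\ell(z)}\xi_0.
\]
At $x_0$ we have $\p\ell=\frac2kH'\p w$, and so
\begin{equation}\label{dxi}
|\p\xi|_a\leq CN|\p w|_a,\qquad |\p\xi|\leq CN|\nabla w|\leq CN(|\nabla u|+e^{Bw}).
\end{equation}
Consider $W=|\xi|_g^k\,e^{H(w)}$, so that
\[
\log W=k\log|\xi_0|_{g(z)}-k\operatorname{Re}\ell+H(w).
\]
By the choice of $\ell$ and of the coordinates, $dW=0$ at $x_0$. By the definition of $Q$ we have $P(\xi)\leq QW$ near $x_0$, with equality at $x_0$. Since $\operatorname{Re}\ell$ is pluriharmonic, \eqref{barriers} gives at $x_0$
\begin{equation}\label{upper}
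\begin{split}
L(P(\xi))\leq Q\,LW=\lambda\,L\log W&\leq\lambda\big(C+H'Lw+H''|\p w|_a^2\big)\\
&\leq(C-\delta N)\lambda-N^2|\p w|_a^2,
\end{split}
\end{equation}
where the last step uses $\lambda e^{-H}=Q\geq1$. We compare this with Lemma \ref{diff}.

Suppose $k=1$, so that $\lambda=|\nabla u|(x_0)$. By Lemma \ref{diff} and \eqref{dxi},
\[
L(P(\xi))\geq-C-CN|\p w|_a-C\e N(\lambda+e^{Bw}).
\]
Since $CN|\p w|_a\leq N^2|\p w|_a^2+C^2$, combining this with \eqref{upper} gives
\[
(\delta N-C-C\e N)\lambda\leq CNe^{Bw}.
\]
Fixing $\e_0$ with $C\e_0\leq\delta/2$, we obtain \eqref{goal} for large $N$.

Suppose $k=2$. Then $\lambda\geq1$ is the largest eigenvalue of $\nabla^2u(x_0)$, and $\Delta u\geq-C$, so $|\nabla^2u|(x_0)\leq C\lambda$. In real coordinates,
\[
P(\xi)=D^2u(\xi,\xi)-\Gamma_{pq}^r\,\xi^p\xi^q\,\p_ru.
\]
The Christoffel symbols vanish at $x_0$. So when $L$ is applied to the last term, at least one derivative must fall on $\Gamma$, and the result is bounded by $C(|\nabla^2u|+|\nabla u|(1+|\p\xi|))$. As $\nabla u$ is moderate, Lemma \ref{diff} and \eqref{dxi} give
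\[
L(P(\xi))\geq-C\lambda-CN^2e^{Bw}.
\]
Together with \eqref{upper}, this gives \eqref{goal} for large $N$.
\end{proof}

For the boundary estimates, fix $p\in\p M\setminus\Sing(\psi)$ and holomorphic coordinates $z$ centered at $p$. We write $m$ for any constant of the form $Ce^{-B\psi(p)}\geq1$, again allowing it to change from line to line. Let $\Pi$ be the nearest point projection onto $\p M$. Since $e^{C_1\psi}$ is Lipschitz, there is a radius $R=1/m$ such that $\rho$ and $\Pi$ are smooth on
\[
\Omega:=M\cap\{|z|\leq R\},
\]
and $\psi\geq\psi(p)-1$ on $\Omega\cup\Pi(\Omega)$. On this set every moderate quantity is bounded by $m$, and $Lv\leq-1/m$ by \eqref{barriers}.

\begin{lemma}\label{gradient}
The gradient $\nabla u$ is moderate on $M$.
\end{lemma}

\begin{proof}
On $\Omega$ we have $0\leq v\leq m$ and $\Delta v\geq-m$. Let $b=\rho-K\rho^2+|z|^2$. Fix a large uniform $K$, and shrink $R$ so that $K\rho\leq1$ on $\Omega$. Then $b\geq|z|^2$ and
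\[
\Delta b=(1-2K\rho)\Delta\rho-2K+\Delta|z|^2\leq-1.
\]
Since $v=0$ on $\p M$, the maximum principle gives $v\leq mR^{-2}b$ on $\Omega$. Hence $0\leq\p_\nu v(p)\leq m$. The tangential derivatives of $v$ vanish, so by (a), $\nabla u$ is moderate on $\p M$. Now apply Proposition \ref{interior} with $k=1$.
\end{proof}

\begin{proposition}\label{boundary}
The Hessian $\nabla^2u$ is moderate on $\p M$.
\end{proposition}

\begin{proof}
We show that $|\nabla^2u(p)|\leq m$, in three steps.

\medskip
\noindent
{\bf Step 1.} Two tangential directions.

\medskip

Since $v$ vanishes on $\p M$,
\begin{equation}\label{tangential}
\nabla^2v=(\p_\nu v)\,\nabla^2\rho\quad\text{on }T_p\p M.
\end{equation}
By Lemma \ref{gradient} and (a), $\nabla^2u$ is bounded by $m$ on $T_p\p M$.

\medskip
\noindent
{\bf Step 2.} One tangential and one normal direction.

\medskip

Let $\xi_0\in T_p\p M$ be a unit vector and $\nu_0=\nu(p)$, both viewed as constant fields. The function $\xi_0\rho$ vanishes at $p$, so it equals $\operatorname{Re}\ell+O(|z|^2)$ for a complex linear function $\ell$ with bounded coefficients. Put
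\[
\xi(z)=\xi_0-\ell(z)\nu_0.
\]
At $p$ we have $d\rho(\nu_0)=1$ and $d\rho(J\nu_0)=0$. Therefore $|\xi\rho|\leq C|z|^2$. Also $|\p\xi|\leq C$, and we may assume $|\xi|\leq2$ on $\Omega$.

Let $\ti\vp=\vp_\e\circ\Pi$. By (a) and (c), its derivatives of orders one to three are bounded by $m$ on $\Omega$. This is the only use of (c). Set
\[
f=\xi(u-\ti\vp).
\]
On $\Omega$ we have $|f|\leq m$ by Lemma \ref{gradient}, and $|Lf|\leq m$ by Lemma \ref{diff}. On $\Omega\cap\p M$, where $u-\ti\vp$ vanishes, $f=(\xi\rho)\,\p_\nu(u-\ti\vp)$. Hence $|f|\leq m_1|z|^2$ on the whole of $\p\Omega$, for a constant $m_1$ of type $m$. Since $Lv\leq-1/m$, there is another such constant $m_2$ for which both functions
\[
m_2v+m_1|z|^2\pm f
\]
are $L$-superharmonic on $\Omega$. They are non-negative on $\p\Omega$, hence on $\Omega$, and they vanish at $p$. Thus $|\p_\nu f(p)|\leq m_2\,\p_\nu v(p)\leq m$. Since
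\[
\p_\nu f=\nabla^2(u-\ti\vp)(\nu,\xi)+(\nabla_\nu\xi)(u-\ti\vp),
\]
we conclude that $|\nabla^2u(\nu_0,\xi_0)|\leq m$.

\medskip
\noindent
{\bf Step 3.} Two normal directions.

\medskip

The complex Hessian is the $J$-invariant part of the real one. So \eqref{tangential}, pseudoconcavity, and $\p_\nu v\geq0$ give $\ddbar v\geq0$ on $T_p^h$. By (b), it follows that $\omega_u\geq m^{-1}\omega$ on $T_p^h$. In a unitary basis whose first $n-1$ vectors span $T^h_p$, write the matrix of $\omega_u$ as
\[
\begin{pmatrix}G&y\\ y^*&d\end{pmatrix}.
\]
We have just seen that $G\geq m^{-1}I$, and $|y|\leq m$ by Steps 1 and 2. Taking the determinant and using \eqref{ma},
\[
0<d=\frac{\e^n}{\det G}+y^*G^{-1}y\leq m.
\]
Up to a bounded term, $d$ is a fixed positive multiple of $\nabla^2u(\nu,\nu)+\nabla^2u(J\nu,J\nu)$. As $J\nu$ is tangential, Step 1 gives $|\nabla^2u(\nu,\nu)|\leq m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
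By Lemma \ref{gradient}, Proposition \ref{boundary}, and Proposition \ref{interior} with $k=2$,
\[
|u_\e|+|\nabla u_\e|+|\nabla^2u_\e|\leq Ce^{-B\psi}\quad\text{on }M,
\]
uniformly in $\e$. Since $u_\e$ decreases to $V$, the theorem follows from the Arzel\`a-Ascoli theorem.
\end{proof}

\section{Geodesics of Singular Metrics}\label{geodesics}

To apply Theorem \ref{main} we need the functions $\vp_\e$. They always exist when $\vp$ itself is regular enough, for instance when it is exponentially smooth and has the required positivity.

\begin{lemma}\label{approx}
Let $\alpha$ be nef and $\psi$-big on $M$, and let $\vp:M\to[-\infty,\infty)$ be continuous with $\vp\geq\psi$. Suppose that on $\{\vp>-\infty\}$ the function $\vp$ is smooth, its derivatives of orders one to three are moderate, and $\alpha+\ddbar\vp\geq ce^{B\psi}\omega$. Then $\vp\in\PSH(M,\alpha)$, and there are smooth functions decreasing to $\vp$ which satisfy (a), (b) and (c).
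\end{lemma}

\begin{proof}
For $\e=1/j$, choose a smooth $v_j$ with $\alpha+\frac1j\omega+\ddbar v_j\geq\frac1{2j}\omega$. Subtracting constants, we arrange that the $v_j$ decrease with $j$ and that
\[
v_j\leq-2-\log\big(2j+\|\nabla v_j\|_{C^2}\big).
\]
Put $\vp_\e=\rmax(\vp,v_j)$. These functions decrease to $\vp$. They are smooth, because $\vp_\e=v_j$ near $\{\vp=-\infty\}$. On the open set $\{\vp>v_j+2\}$ we have $\vp_\e=\vp$, and there is nothing to check. Elsewhere $\psi\leq v_j+2$, so that
\[
e^{-\psi}\geq2j+\|\nabla v_j\|_{C^2}.
\]
At such points the derivatives of $v_j$ of orders one to three are moderate, and $\alpha+\e\omega+\ddbar v_j\geq e^\psi\omega$. The chain rule now gives (a) and (c), and the convexity of $\rmax$ gives (b). Letting $\e\to0$ in (b) shows that $\vp$ is $\alpha$-psh.
\end{proof}

Both theorems of the introduction follow from the next statement, which is \cite[Corollary 4.1]{CM}. The subsolution in its proof is essentially the one used there.

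\begin{corollary}\label{cor}
Let $(X,\omega)$ be a compact K\"ahler manifold without boundary, and let $\alpha$ be nef and $\psi$-big. Let $\vp_0,\vp_1\in\PSH(X,\alpha)$ be exponentially smooth functions of the same singularity type, with $\vp_i\geq\psi$ and $\alpha+\ddbar\vp_i\geq ce^{B\psi}\omega$. Then the geodesic joining them is in $C^{1,1}_\loc((X\setminus\Sing(\psi))\times A)$.
\end{corollary}

\begin{proof}
The boundary of $M=X\times A$ is Levi flat. Let $f=t^2-t$, which vanishes on $\p M$, and give $M$ the K\"ahler form $\omega_M=\omega+\ddbar f$. Choose $K$ with $|\vp_0-\vp_1|\leq K-2$ off their common pole set, and put
\[
\Psi=\psi+f-K,\qquad \vp=\rmax\big(\vp_0-Kt,\ \vp_1-K(1-t)\big)+f,
\]
with $\vp=-\infty$ over the pole set. Then $\alpha$ is nef and $\Psi$-big on $M$, we have $\vp\geq\Psi$, and $\vp=\vp_i$ on $\{t=i\}$. By \eqref{psi} applied to $\vp_i\geq\psi$, the derivatives of $\vp$ of orders one to three are moderate with respect to $\Psi$. Since $t$ is pluriharmonic,
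\[
\alpha+\ddbar\vp\geq ce^{B\psi}\omega+\ddbar f\geq\min(c,1)\,e^{B\Psi}\omega_M.
\]
So Lemma \ref{approx} and Theorem \ref{main} apply.
\end{proof}

\begin{proof}[Proof of Theorem \ref{currents}]
Apply Corollary \ref{cor} with $\psi=\vp_0-C$ for a large constant $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{variety}]
Let $\mu:X\to X_0$ be the resolution and $\alpha=\mu^*\omega_0$. This form is semipositive, hence nef. We recall the standard consequence of $\mu$ being a composition of blow-ups. There is an effective divisor $E$, supported on the preimage of the singular locus, and a Hermitian metric $h$ on $\mathcal O(E)$ with curvature $R_h$, such that $\omega:=\alpha-\kappa R_h$ is K\"ahler for some $\kappa>0$. Let $s$ be the canonical section of $\mathcal O(E)$ and $\psi=\kappa\log|s|_h^2-C$. For $C$ large, $\psi\leq\min(\vp_0,\vp_1)\leq0$, and $\alpha$ is $\psi$-big by the Poincar\'e-Lelong formula.

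It remains to bound $\alpha+\ddbar\vp_i=\mu^*\omega_i$ from below, which we do as in \cite{CM}. Embed $X_0$ locally in $\C^N$, and let $J_1,\dots,J_r$ be the $n\times n$ minors of the Jacobian of $\mu$. Since $\omega_i$ dominates a multiple of the Euclidean metric, the Cauchy-Binet formula gives
\[
(\mu^*\omega_i)^n\geq c\sum_l|J_l|^2\,\omega^n.
\]
The common zeros of the $J_l$ lie in $E$, so by the Nullstellensatz some power of $s$ lies in the ideal they generate. By compactness, $(\mu^*\omega_i)^n\geq ce^{B\psi}\omega^n$ on $X$. The eigenvalues of $\mu^*\omega_i$ are bounded above, so $\mu^*\omega_i\geq c'e^{B\psi}\omega$. Corollary \ref{cor} now applies, and $\mu$ identifies $X\setminus\Sing(\psi)$ with $X_{0,\mathrm{reg}}$.
\end{proof}

\appendix

\section{An Example without Condition (c)}\label{example}

We show that (a) and (b) alone do not imply the conclusion of Theorem \ref{main}. Let $M$ be the closure of a smoothly bounded domain in the upper half-plane, which agrees with the closed half-plane inside $\{|z|<1\}$. Let $\omega=\sqrt{-1}dz\wedge d\ov z$, write $z=x+\sqrt{-1}y$, and put
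\[
h=\operatorname{Im}(z^2\log z),\qquad 0\leq\arg z\leq\pi.
\]
This function is harmonic in $M^\circ$, continuous on $M$, and smooth on $M\setminus\{0\}$. On $(-1,1)$ it equals $\pi\min(x,0)^2$. So there is a compactly supported $C^{1,1}$ function $\vp$ on $\C$ with $\vp=h$ on $\p M$.

Choose $K$ so large that $\alpha=K\omega$ satisfies $\alpha+\ddbar\vp\geq\omega$. The radial mollifications of the subharmonic function $\vp+K|z|^2$ decrease to it. Subtracting $K|z|^2$ from them gives smooth functions $\vp_\e$ decreasing to $\vp$. These satisfy (a) and (b), with the constant function $\psi=\min\vp$. (The normalization $\vp\leq0$ of \cite{CM} is achieved by subtracting a constant throughout.)

By the maximum principle the envelope is $V=h+f$, where $f\in C^\infty(M)$ solves $\ddbar f=-\alpha$ with $f|_{\p M}=0$. But $h_{xy}=2\log|z|+3$ is unbounded. So $V$ is not $C^{1,1}$ near $0\in M$, although $\Sing(\psi)$ is empty.

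Pseudoconcavity is vacuous in dimension one. For an example in any dimension, take the product with a compact K\"ahler manifold $(X,\omega_X)$ and the form $\alpha+\omega_X$. The boundary is then Levi flat, and restricting competitors to the slices shows that the envelope is the pullback of $V$.

\end{document}
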